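\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\vrule width4pt height6pt depth1.5pt\par\medskip}
\newcommand{\sect}[2]{\par\vspace{3ex}\noindent{\bf\large \S #1. #2.}\par\nobreak\vspace{2ex}}

\begin{document}
\title{Conformal de Rham decomposition of Einstein manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small We prove that an Einstein manifold
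whose tangent bundle is the orthogonal sum of two umbilical subbundles
of rank at least two is locally conformal to a product of their leaves.
This holds in every dimension and signature. For Riemannian metrics we
also describe the local structure when one of the ranks is one. As an
application, we solve the problem of Moroianu and Pilca on conformal
product structures of compact Einstein manifolds: in dimension at least
three, every such structure comes from a warped product decomposition
of the universal covering.}

\sect{1}{Introduction}

Suppose that the tangent bundle of a Riemannian manifold splits
orthogonally as $E_1\oplus E_2$. How the metric decomposes is then
governed by the extrinsic geometry of the two subbundles. If both are
totally geodesic, it is locally a Riemannian product, by the theorem of
de Rham. If one is totally geodesic and the other is spherical, it is
locally a warped product \cite{hi}. If both are only umbilical, it is
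locally a {\it twisted product\/}
\begin{equation}\label{eq:g}
g=e^{2f}g_1+e^{2h}g_2,
\end{equation}
where $g_i$ is a metric on a manifold $M_i$ and $f,h$ are arbitrary
functions on $M_1\times M_2$ \cite{pr}. Tojeiro's conformal version of
the de Rham theorem \cite{to} characterizes the twisted products that
are conformal to Riemannian products by one more differential equation
on the mean curvature normals of $E_1$ and $E_2$.

The study of Einstein metrics of the form (\ref{eq:g}) goes back to
Wong \cite{wo}, who made further assumptions on the leaves. The question
has come up again in Weyl geometry. There, a splitting into two umbilical
subbundles is called a {\it conformal product structure\/}, and amounts
to a Weyl connection with reducible holonomy \cite{bm}. Tojeiro's
equation says that this connection is closed. Moroianu and Pilca
\cite{mp2} asked which compact conformal product manifolds carry an
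Einstein metric in their conformal class.

The closed case is understood, locally by the work of K\"uhnel and
Rademacher \cite{kr}, and on compact manifolds by \cite{mo} and
\cite{bfm}. The difficulty is to decide whether the connection has to be
closed. On compact manifolds this was proved in \cite{mp1} and
\cite{mp2} under the assumption that one of the two mean curvature
normals is dual to a closed form. Compact manifolds of constant sectional
curvature were studied by Jiang \cite{ji}, and dimension four was
treated by Lee \cite{le}.

In this article we answer the question with no additional assumption.
Our main result, Theorem \ref{thm:main}, is local: {\it on an Einstein
manifold, Tojeiro's equation holds automatically whenever both ranks are
at least two.} It is even enough that the Ricci endomorphism be a multiple
of the identity on each subbundle. If the equation fails, we show that
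$f$ and $h$ depend on a single variable in each factor. The curvature
conditions then become an overdetermined system in two variables. Its
solutions must lie on an algebraic curve, and they are ruled out by an
expansion at the points at infinity of that curve.

The resulting list of metrics is given in Theorem \ref{thm:local}. When
one rank is one, Tojeiro's equation can fail, and Theorem \ref{thm:one}
shows that there are three local models. We then deduce in Theorem
\ref{thm:compact} that {\it every conformal product structure on a
compact Einstein manifold of dimension at least three lifts to a warped
product decomposition of the universal covering.} This decomposition is
a Riemannian product unless the scalar curvature is positive.
Consequences are drawn for the holonomy of Weyl connections and for
Codazzi tensors with two eigenvalues.

Sections 2 and 3 apply to metrics of any signature, provided that the
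subbundles are nondegenerate. In Sections 4 and 5 metrics are positive
definite.

\sect{2}{Twisted products and conformal products}

We use the terminology of \cite{to}. All data are smooth and manifolds
are connected. A subbundle $E\subset TM$ is {\it umbilical\/}, with
{\it mean curvature normal\/} $H\in E^\perp$, if the $E^\perp$-component
of $\nabla_XY$ is $\<X,Y\>H$ for all sections $X,Y$ of $E$. It is
{\it spherical\/} if moreover $\nabla_XH\in E$ for all $X\in E$.

By a {\it $TP$-net\/} on $M^n$ we mean here an orthogonal splitting
$TM=E_1\oplus E_2$ into two umbilical subbundles. We denote their ranks
by $p,q\geq1$ and their mean curvature normals by $H_1\in E_2$ and
$H_2\in E_1$. The net is a {\it $CP$-net\/} if
\begin{equation}\label{eq:cp}
\<\nabla_XH_1,U\>=\<\nabla_UH_2,X\>\quad\text{for all }X\in E_1,\ U\in E_2.
\end{equation}

\begin{proposition}\label{prop:known} {\bf \cite{pr}, \cite{to}}
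A $TP$-net is locally the product net of a manifold $M_1\times M_2$ on
which the metric has the form $(\ref{eq:g})$. It is a $CP$-net if and
only if one can locally choose $g_1$ and $g_2$ so that $f=h$.
\end{proposition}

In such a representation we write $d=d_1+d_2$ for the splitting of the
differential, and $\Ric_i$ for the Ricci tensor of $g_i$. From now on
$X$ denotes a vector field lifted from $M_1$, and $U,V$ denote vector
fields lifted from $M_2$. The Koszul formula gives
\begin{equation}\label{eq:con}
\nabla_XU=\nabla_UX=U(f)X+X(h)U,\quad
\<H_1,\cdot\>=-d_2f,\quad \<H_2,\cdot\>=-d_1h,
\end{equation}
and therefore
\begin{equation}\label{eq:dH}
\<\nabla_XH_1,U\>=X(h)U(f)-XUf,\quad
\<\nabla_UH_2,X\>=X(h)U(f)-XUh.
\end{equation}

A {\it Weyl connection\/} is a torsion-free connection $D$ such that
$Dg=-2\theta\otimes g$ for a one-form $\theta$. It is {\it closed\/}
or {\it exact\/} if $\theta$ is. An orthogonal splitting is parallel for
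some Weyl connection exactly when it is a $TP$-net. The connection is
then unique, with $\theta=\<H_1+H_2,\cdot\>$ (see \cite{bm},
\cite{mp2}). By (\ref{eq:con}) and (\ref{eq:dH}), it is closed if and
only if (\ref{eq:cp}) holds.

For symmetric bilinear forms on $E_2$, the sign $\equiv$ stands for
equality up to a function times $g_2$. We write $\hat\nabla$ for the
Levi-Civita connection of $g_2$, and $\Ric'$, $\hess'$ for the Ricci
tensor and the Hessian of the metric $e^{2h}g_2$ on a leaf of $E_2$.

\begin{lemma}\label{le:ric}
The Ricci tensor of $(\ref{eq:g})$ satisfies
\begin{align}
\Ric(X,U)&=(n-2)X(h)U(f)-(p-1)XUf-(q-1)XUh,\label{eq:r1}\\
\Ric|_{E_2}&\equiv\Ric'-p\,e^{-f}\hess'e^f\label{eq:r2}\\
&\equiv\Ric_2-(q-2)(\hat\nabla d_2h-d_2h\otimes d_2h)\nonumber\\
&\quad-p(\hat\nabla d_2f+d_2f\otimes d_2f-d_2f\otimes d_2h-d_2h\otimes d_2f).
\label{eq:r3}
\end{align}
\end{lemma}
\proof Tracing the Codazzi equations of the leaves we get
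$$\Ric(X,U)=(p-1)\<\nabla_XH_1,U\>+(q-1)\<\nabla_UH_2,X\>,$$
which is (\ref{eq:r1}) by (\ref{eq:dH}). From (\ref{eq:con}) we obtain
$$\<R(X,U)V,X\>\equiv-\<X,X\>\,e^{-f}\hess'e^f(U,V)$$
as forms in $U,V$. The Gauss equation of an umbilical leaf then yields
(\ref{eq:r2}), and (\ref{eq:r3}) follows from the formulas for a
conformal change of metric.\qed

\sect{3}{The conformal de Rham theorem for Einstein metrics}

In this section $p,q\geq2$, and we set
$$P=p-1,\qquad Q=q-1,\qquad N=P+Q=n-2.$$
We begin with the system in two variables to which the problem will be
reduced. It involves the following polynomials in a variable $z$:
$$
\begin{array}{lll}
\alpha=1+Qz,\quad&\sigma=(1+z)\alpha,\quad&k=p\alpha-2Nz,\\[.5ex]
\beta=1-Pz,&\tau=(1-z)\beta,&\ell=q\beta+2Nz.
\end{array}
$$
A prime denotes $d/dz$, so that $\sigma'=q+2Qz$ and $\tau'=-p+2Pz$.

\begin{lemma}\label{le:system}
Let $D_1,D_2$ be a frame on a surface, and let $z,\xi,\eta$ be
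functions such that $z^2\neq1$ everywhere and
\begin{gather}
[D_1,D_2]=\beta D_1-\alpha D_2,\label{eq:s0}\\
D_1z=(1-z)\xi-\sigma,\qquad D_2z=\tau-(1+z)\eta,\label{eq:s1}\\
D_2\xi=\tau'\xi+k,\qquad D_1\eta=-\sigma'\eta+\ell.\label{eq:s2}
\end{gather}
Then $z$ vanishes identically.
\end{lemma}
\proof Notice that the system is invariant under the substitution
\begin{equation}\label{eq:sym}
(p,q,z,\xi,\eta,D_1,D_2)\mapsto(q,p,-z,\eta,\xi,D_2,D_1).
\end{equation}
Applying (\ref{eq:s0}) to $z$ gives
$$(\tau'-\beta-\eta)D_1z+(\sigma'+\alpha+\xi)D_2z
-(1+z)D_1\eta-(1-z)D_2\xi=0.$$
When (\ref{eq:s1}) and (\ref{eq:s2}) are inserted, the terms linear in
$\xi$ and $\eta$ cancel, and we are left with
\begin{equation}\label{eq:Gamma}
\xi\eta=\Gamma:=\alpha\beta-2Nz^2=1+\delta z-\nu z^2,
\end{equation}
where $\delta=Q-P$ and $\nu=PQ+2N$.

Suppose that $z\neq0$ on an open set, which we shrink whenever needed.
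If $z$ were constant on an open subset, (\ref{eq:s1}) would give
$\xi\eta=\alpha\beta$, contradicting (\ref{eq:Gamma}). So we may assume
that $dz$ and $\Gamma(z)$ vanish nowhere.

\medskip\noindent{\it Step 1: $d\xi\wedge dz=0$.}
Otherwise $(z,\xi)$ are coordinates on an open subset. Substitute
$\eta=\Gamma/\xi$ in the system. The second equation in (\ref{eq:s2})
becomes
$$D_1\xi=w\xi^2+\Big(\sigma'-\frac{\sigma\Gamma'}{\Gamma}\Big)\xi,
\qquad w=\frac{(1-z)\Gamma'-\ell}{\Gamma}.$$
Hence $([D_1,D_2]-\beta D_1+\alpha D_2)\xi$ is a Laurent polynomial in
$\xi$ whose coefficients are rational functions of $z$. All of these
must vanish identically. The coefficient of $\xi^2$ is
$$2P(1-z)-(\tau'+\beta)w-\tau w'=(1-z)(2P+Pw-\beta w').$$
But $w(0)=-p$ and $w'(0)=-P^2-P-2Q-4N$, so this rational function takes
the value $6N\neq0$ at $z=0$. This is a contradiction.

\medskip\noindent{\it Step 2: an algebraic relation.}
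By Step 1, $\xi$ and $\eta$ are functions of $z$ on an interval, and
(\ref{eq:s2}) reads
\begin{equation}\label{eq:ode}
\big(\tau-(1+z)\eta\big)\xi'=\tau'\xi+k,\qquad
\big((1-z)\xi-\sigma\big)\eta'=-\sigma'\eta+\ell.
\end{equation}
Multiplying $\Gamma'=\xi'\eta+\xi\eta'$ by $D_1z\,D_2z$ we obtain
$$\Gamma'D_1z\,D_2z=(\tau'\Gamma+k\eta)D_1z+(\ell\xi-\sigma'\Gamma)D_2z.$$
By (\ref{eq:s1}) and (\ref{eq:Gamma}), this is the same as
\begin{multline*}
(1-z)(\tau\Gamma'-\tau'\Gamma-\beta\ell)\,\xi
+(1+z)(\sigma\Gamma'-\sigma'\Gamma+\alpha k)\,\eta\\
=(1-z^2)(\Gamma+\alpha\beta)\Gamma'
+\Gamma\big((1-z)k-(1+z)\ell-(\sigma\tau)'\big).
\end{multline*}
Expanding the definitions, one finds
\begin{align*}
\tau\Gamma'-\tau'\Gamma-\beta\ell&=-2Nz\big(3-(2P+1)z\big),\\
\sigma\Gamma'-\sigma'\Gamma+\alpha k&=-2Nz\big(3+(2Q+1)z\big),\\
(1-z)k-(1+z)\ell-(\sigma\tau)'&=-2(1-z^2)\Gamma'-4Nz(3-2z^2).
\end{align*}
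Since $\Gamma+\alpha\beta=2\Gamma+2Nz^2$, division by $-2Nz$ yields
$A\xi+B\eta=C$, where
\begin{gather*}
A=(1-z)\big(3-(2P+1)z\big),\qquad B=(1+z)\big(3+(2Q+1)z\big),\\
C=(6-4z^2)\Gamma-z(1-z^2)\Gamma'=2\nu z^4-3\delta z^3+O(z^2).
\end{gather*}
Here and below, $O(\cdot)$ refers to $z\to\infty$.

\medskip\noindent{\it Step 3: expansion at infinity.}
The functions $A\xi$ and $B\eta$ have sum $C$ and product $AB\Gamma$.
Thus, on a smaller interval, $\xi$ and $\eta$ are branches of algebraic
functions. Continue them analytically along a path in the complex plane
to a neighborhood of infinity. All the relations above, including
(\ref{eq:ode}), persist. Since $C$ has degree four and $AB\Gamma$ has
degree six, $A\xi$ and $B\eta$ are meromorphic at infinity, and one of
them is $C+O(z^2)$. By (\ref{eq:sym}) we may assume that it is $A\xi$.
Then $\xi=\xi_0z^2+\xi_1z+O(1)$, with
\begin{equation}\label{eq:coef}
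(2P+1)\xi_0=2\nu,\qquad(2P+1)\xi_1-(2P+4)\xi_0=-3\delta.
\end{equation}
By (\ref{eq:Gamma}), $\eta$ tends to $-\nu/\xi_0=-P-\frac12$. The first
equation in (\ref{eq:ode}) therefore has the form
$$\big(Pz^2-\tfrac12z+O(1)\big)\,\xi'=(2Pz-P-1)\,\xi+O(z).$$
The coefficients of $z^2$ give $P\xi_1-\xi_0=2P\xi_1-(P+1)\xi_0$, that
is, $\xi_1=\xi_0$. Now (\ref{eq:coef}) implies $\xi_0=\delta$, and hence
$$(2P+1)(Q-P)=2PQ+4P+4Q.$$
This says that $2P^2+5P+3Q=0$, which is impossible.\qed

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(E_1,E_2)$ be a $TP$-net with ranks $p,q\geq2$. Assume that the
Ricci endomorphism restricts to a function times the identity on each
$E_i$, as is the case if the metric is Einstein. Then $E_1$ and $E_2$
are spherical. In particular, $(E_1,E_2)$ is a $CP$-net, its Weyl
connection is closed, and the metric is locally conformal to a product
metric with product net $(E_1,E_2)$.
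\end{theorem}
\proof Take a representation (\ref{eq:g}) and define the tensor
$\Phi(X,U)=XU(f-h)/N$. Since $\Ric(X,U)=0$, equation (\ref{eq:r1}) gives
\begin{equation}\label{eq:mixed}
XUf=X(h)U(f)+Q\,\Phi(X,U),\quad XUh=X(h)U(f)-P\,\Phi(X,U).
\end{equation}
By (\ref{eq:dH}) and Proposition \ref{prop:known}, it suffices to prove
that $\Phi=0$. Suppose instead that $\Phi$ vanishes nowhere on an open
set, which we again shrink freely.

We first reduce to two variables. By (\ref{eq:mixed}), neither $d_2f$
nor $d_1h$ vanishes on an open subset, so we may assume that they have
no zeros. For fixed $X$, the form $\Phi(X,\cdot)$ is $d_2$-closed, and
$$d_2(Xh)=X(h)\,d_2f-P\,\Phi(X,\cdot).$$
Applying $d_2$ we get $0=d_2(Xh)\wedge d_2f=-P\,\Phi(X,\cdot)\wedge d_2f$.
In the same way $\Phi(\cdot,U)\wedge d_1h=0$. Consequently
$$\Phi=z\,d_1h\otimes d_2f$$
for a function $z$ without zeros, and (\ref{eq:mixed}) becomes
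\begin{equation}\label{eq:mixed2}
X(d_2f)=\alpha(z)X(h)\,d_2f,\qquad U(d_1h)=\beta(z)U(f)\,d_1h.
\end{equation}

Fix a point $(x_0,y_0)$. After conformal changes of $g_1$ and $g_2$,
which do not affect $d_2f$, $d_1h$ or $\Phi$, we have $f(\cdot,y_0)=0$
and $h(x_0,\cdot)=0$. Put $s=h(\cdot,y_0)$ and $t=f(x_0,\cdot)$. These
functions have no critical points, so we may take $M_1$ and $M_2$ to be
coordinate boxes with first coordinates $s$ and $t$. By
(\ref{eq:mixed2}), the direction of $d_2f$ does not change along $M_1$,
and that of $d_1h$ does not change along $M_2$. Thus
$$d_2f=a\,dt,\qquad d_1h=b\,ds$$
for positive functions $a$ and $b$. We have $d_2a\wedge dt=0$ and
$d_1a=\alpha ab\,ds$, so $a$ depends only on $(s,t)$. The same holds for
$b$, hence for $z$, and by integration for $f$ and $h$. With subscripts
$s,t$ denoting partial derivatives,
\begin{equation}\label{eq:ab}
f_t=a,\qquad h_s=b,\qquad a_s=\alpha ab,\qquad b_t=\beta ab.
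\end{equation}
In particular, $D_1=b^{-1}\partial_s$ and $D_2=a^{-1}\partial_t$ satisfy
(\ref{eq:s0}).

Next we use that $\Ric|_{E_2}\equiv0$. By (\ref{eq:r3}),
\begin{align*}
\Ric_2\equiv{}&\big((q-2)h_t+pa\big)\hat\nabla dt\\
&+\big((q-2)(h_{tt}-h_t^2)+p(a_t+a^2-2ah_t)\big)\,dt\otimes dt.
\end{align*}
The tensors $g_2$, $\Ric_2$, $dt$ and $\hat\nabla dt$ do not depend on
$s$. Differentiating with respect to $s$ and using (\ref{eq:ab}), we
obtain
\begin{equation}\label{eq:omega}
\omega\,\hat\nabla dt+(\omega_t-2h_t\omega+2pNza^2b)\,dt\otimes dt\equiv0,
\end{equation}
where $\omega=(q-2)b_t+pa_s=N(1+z)ab$. As $q\geq2$, the form
$dt\otimes dt$ is nowhere a multiple of $g_2$. Hence $\omega$ cannot
vanish on an open set, and we may assume that $z\neq-1$. Then
$\hat\nabla dt\equiv c\,dt\otimes dt$ for a unique function $c$ on
$M_2$, which depends only on $t$ by (\ref{eq:omega}). Define $\eta$ by
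\begin{equation}\label{eq:eta}
a\eta=a_t/a-2h_t+c+2a.
\end{equation}
Dividing (\ref{eq:omega}) by $Na^2b$ gives
$$D_2z+(1+z)(\eta+\beta-2)+2pz=0,$$
that is, $D_2z=\tau-(1+z)\eta$. Now differentiate (\ref{eq:eta}) with
respect to $s$, using $(a_t/a)_s=(\alpha b)_t$, and divide by $ab$. The
result is
$$D_1\eta+\alpha\eta=Q\,D_2z+\alpha\beta+2Nz,$$
that is, $D_1\eta=-\sigma'\eta+\ell$.

Interchanging the two factors replaces $z$ by $-z$. So the condition on
$\Ric|_{E_1}$ allows us to assume that $z\neq1$, and provides a function
$\xi$ of $(s,t)$ that satisfies the remaining equations in (\ref{eq:s1})
and (\ref{eq:s2}). Lemma \ref{le:system} gives $z=0$, a
contradiction.\qed

It follows that the differential condition in the conformal Hiepko
theorem of \cite{to} is also automatic.

\begin{corollary}\label{cor:hiepko}
Let $TM=E_0\oplus\cdots\oplus E_r$ be an orthogonal splitting of the
tangent bundle of an Einstein manifold. If $E_i$ and $E_i^\perp$ are
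umbilical and have rank at least two for $i=1,\ldots,r$, then the metric
is locally conformal to a warped product with base tangent to $E_0$ and
fibers tangent to $E_1,\ldots,E_r$.
\end{corollary}
\proof By Theorem \ref{thm:main}, $E_i$ and $E_i^\perp$ are spherical
for $i=1,\ldots,r$. It is shown in \cite[\S4]{to} that this implies the
conclusion.\qed

\begin{remark}{\em
If one subbundle is totally geodesic, the condition $\Ric(E_1,E_2)=0$
already forces a warped product \cite{fgku}. In general it does not
suffice for Theorem \ref{thm:main}. For functions $f,h$ of $(s,t)$ it is
the single equation $Pf_{st}+Qh_{st}=Nh_sf_t$, which has local solutions
with $f_{st}\neq h_{st}$.}
\end{remark}

\sect{4}{Local structure of Einstein twisted products}

From now on $g$ is positive definite and $\Ric=\lambda g$. When both
ranks are at least two, Theorem \ref{thm:main} leads to the conformally
Einstein products. The local models below are those of K\"uhnel and
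Rademacher \cite{kr}. We include their derivation because we need to
know that the type does not change from one region to another.

\begin{theorem}\label{thm:local}
Let $(E_1,E_2)$ be a $TP$-net with ranks $n_1=p\geq2$ and $n_2=q\geq2$
on an Einstein manifold $M$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] Up to relabeling, $E_1$ is totally geodesic and $E_2$ is
spherical on all of $M$, so that $g$ is locally a warped product.
\item[$(ii)$] Near every point, $g=(\phi_1+\phi_2)^{-2}(g_1+g_2)$, where
$\phi_i\in C^\infty(M_i)$ is constant on no open set,
$\Ric_i=(n_i-1)K_ig_i$ and $\hess\phi_i=\mu_ig_i$. Moreover, for some
constant $\mu_0$, either
\begin{itemize}
\item[$(a)$] $K_1=-K_2$ is constant and $\mu_i=\mu_0-K_i\phi_i$, or
\item[$(b)$] $p=q=2$, $K_i=c\phi_i$ and $\mu_i=\mu_0-c\phi_i^2/2$ for a
constant $c\neq0$.
\end{itemize}
\end{itemize}
Conversely, the metrics in $(ii)$ are Einstein.
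\end{theorem}
\proof By Theorem \ref{thm:main}, both subbundles are spherical and
locally $g=\phi^{-2}(g_1+g_2)$. Such a metric is Einstein if and only if
$$\phi(\Ric_1+\Ric_2)+(n-2)\hess\phi$$
is a multiple of $g_1+g_2$, the Hessian being that of the product
metric. The mixed part of this condition gives $\phi=\phi_1+\phi_2$ with
$\phi_i\in C^\infty(M_i)$.

Suppose that neither $\phi_i$ is constant. Varying the point of one
factor in the trace-free part of the equation on the other, we see that
$\Ric_i=(n_i-1)K_ig_i$ and $\hess\phi_i=\mu_ig_i$ for some functions
$K_i,\mu_i$ on $M_i$. Thus $\nabla\phi_i$ is a nonzero conformal vector
field, and it vanishes on no open set. Taking the divergence of
$\hess\phi_i$ gives $d\mu_i=-K_i\,d\phi_i$. What remains of the Einstein
condition is
\begin{equation}\label{eq:trace}
\phi(PK_1-QK_2)+N(\mu_1-\mu_2)=0,
\end{equation}
and its derivatives are
$$P\phi\,dK_1=Q(K_1+K_2)\,d\phi_1,\qquad
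Q\phi\,dK_2=P(K_1+K_2)\,d\phi_2.$$
If some $n_i\geq3$, then $K_i$ is constant by Schur's lemma, and so
$K_1+K_2=0$. If $p=q=2$, then $(K_1+K_2)/\phi$ is constant. In both cases
\begin{equation}\label{eq:c}
K_1+K_2=c\phi
\end{equation}
with $c$ constant. Integrating $d\mu_i=-K_i\,d\phi_i$ and using
(\ref{eq:trace}), we get $(a)$ if $c=0$. If $c\neq0$ we get $(b)$, after
adding opposite constants to $\phi_1$ and $\phi_2$. Conversely, each of
$(a)$ and $(b)$ implies (\ref{eq:trace}).

Let $\Omega_i$ be the interior of the zero set of $H_i$. We have just
shown that the complement of $\Omega_1\cup\Omega_2$ is open and that
$(ii)$ holds on it. So either $(ii)$ holds everywhere or
$M=\Omega_1\cup\Omega_2$. On $\Omega_1$ the metric is locally a warped
product $g_1+w^2g_2$ with $w\in C^\infty(M_1)$. The Einstein equation on
$E_2$ then says that $\Ric_2=\mu g_2$ and
\begin{equation}\label{eq:w}
\Delta\log w=\mu w^{-2}-\lambda,
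\end{equation}
where $\Delta=\dv\nabla$ is the Laplacian of $g$. Here $\mu$ is constant,
being a function on each factor separately. By unique continuation
\cite{ar}, if $w$ is constant on an open subset of a connected chart,
it is constant on the chart. Hence $\Omega_1\cap\Omega_2$ is closed in
$\Omega_1$, and likewise in $\Omega_2$. If $M=\Omega_1\cup\Omega_2$, this
intersection is therefore empty or equal to $M$. In either case $M$
coincides with one of the $\Omega_i$, which is $(i)$.\qed

We turn to the case $p=1$, in which a $TP$-net is just a foliation by
umbilical hypersurfaces. If $n=3$ the manifold has constant curvature,
so we assume that $q=n-1\geq3$. In the next lemma $s$ is a parameter in
an interval $I$, and $d$, $\hess$ and $\dv$ refer to $(M_2,g_2)$.

\begin{lemma}\label{le:family}
Let $B\neq0$ be a symmetric tensor on $(M_2,g_2)$ with zero trace, zero
divergence and constant norm. Set $m=q-1\geq2$ and $S=\Ric_2/(q-2)$.
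Let $u$ be a positive function on $I\times M_2$ such that $u_s$ has no
zeros and
\begin{equation}\label{eq:u}
\hess u+uS\equiv u^mB.
\end{equation}
Then, on some nonempty open subset, $g_2$ is a Riemannian product
$dr^2+g_L$ and $u_s$ is constant along the factor $L$.
\end{lemma}
\proof We shrink the domain freely, and use $u$ and the point
$y\in M_2$ as coordinates on it. Call a tensor {\it rational\/} if it
is a rational function of $u$ with coefficients smooth in $y$. Its
{\it degree\/} is its order of growth as $u\to\infty$, which we may take
to be independent of $y$. An identity between rational tensors that
holds on an open set holds for all $u$. If $du=Z(y,u)$ is rational, then
\begin{equation}\label{eq:Z}
\hess u=\hat\nabla Z+Z\otimes\partial_uZ,
\end{equation}
where $\hat\nabla Z$ is computed with $u$ fixed.

\medskip\noindent CLAIM: $du$ cannot be rational of degree $j\leq1$ or
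$j\geq m$.

\medskip\noindent Indeed, if $j\leq1$ the left-hand side of (\ref{eq:u})
has degree at most $1<m$. If $j\geq m$ and $Z=u^j\zeta+\cdots$, its
leading term is $ju^{2j-1}\zeta\otimes\zeta$. This is not a multiple of
$g_2$, and $2j-1>m$. The claim follows.

\medskip
For a one-form $\zeta$ and a symmetric tensor $C$, write
\begin{align*}
(\zeta\wedge C)(U,V,W)&=\zeta(U)C(V,W)-\zeta(V)C(U,W),\\
dC(U,V,W)&=(\hat\nabla_UC)(V,W)-(\hat\nabla_VC)(U,W).
\end{align*}
Let $\Lambda,\Lambda_1,\ldots$ denote expressions that are linear in
$(u,du)$ with coefficients depending only on $y$. By the Ricci identity,
$d\hess u$ is one of these. Hence (\ref{eq:u}) implies
\begin{equation}\label{eq:int}
mu^{m-1}du\wedge B+u^m\,dB+\chi\wedge g_2=\Lambda(u,du)
\end{equation}
for some one-form $\chi$.

Suppose that $\zeta\wedge B=\zeta'\wedge g_2$ with $\zeta\neq0$.
Evaluation on $\ker\zeta$, which has dimension at least two, shows that
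$\zeta'$ is a multiple of $\zeta$. It follows that $\ker\zeta$ is an
eigenspace of $B$. So if $B$ had no eigenvalue of multiplicity $q-1$ at
some point, we could solve (\ref{eq:int}) nearby in the form
$$mu^{m-1}du+u^m\zeta_1=\Lambda_1(u,du),$$
with $\zeta_1$ a one-form on $M_2$. Then $du$ would be rational of degree
at most one, against the claim.

Therefore $B=\varepsilon(e\otimes e-g_2/q)$, where $\varepsilon\neq0$ is
constant and $e$ is a unit vector field, identified with its dual form.
The same argument now applies to the component $du^\perp$ of $du$
orthogonal to $e$. It gives
\begin{equation}\label{eq:perp}
du^\perp=Z_0+e(u)Z_1,
\end{equation}
with $Z_0,Z_1$ rational, $\deg Z_0\leq1$ and $\deg Z_1\leq1-m$.

From $\dv B=0$ we get $\hat\nabla_ee=0$ and $\dv e=0$. Evaluate
(\ref{eq:int}) on $(U,e,W)$ with $U,W\perp e$, and take the trace-free
part in $U,W$. This gives $\varepsilon u^m\hat\nabla e=\Lambda_2(u,du)$.
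If $\hat\nabla e\neq0$ somewhere, one component of this equation,
combined with (\ref{eq:perp}), reads
$$u^m+R_0=R_1\,e(u),$$
with $R_0,R_1$ rational, $\deg R_0\leq1$ and $\deg R_1\leq0$. Then
$R_1\neq0$, and $e(u)$ is rational of degree at least $m$. So is $du$,
against the claim. Thus $e$ is parallel, and $g_2=dr^2+g_L$ with
$e=\partial_r$ and $\dim L=m$.

Equation (\ref{eq:u}) now says that $d_Lu_r=0$ and
\begin{equation}\label{eq:L}
\hess_Lu+\frac{u}{m-1}\Ric_L=(u_{rr}-\varepsilon u^m)\,g_L.
\end{equation}
Suppose that $u_r=0$ on an open set. Applying $d$ to (\ref{eq:L}) on $L$
gives $u^{m-1}du\wedge g_L=\Lambda_3(u,du)$. As $\dim L\geq2$, this makes
$du$ rational of degree at most $2-m$, which is again excluded. So we may
assume that $u_r\neq0$. The derivative of (\ref{eq:L}) with respect to
$r$ shows that $\Ric_L=(m-1)Kg_L$, where the function $K$ on $L$ equals
$u_{rrr}/u_r-\varepsilon mu^{m-1}$. Hence
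$$dK=-\varepsilon m(m-1)u^{m-2}d_Lu.$$
If $m\geq3$, then $K$ is constant and $d_Lu=0$. If $m=2$, then
$d_Lu=-dK/(2\varepsilon)$. In both cases $d_Lu_s=0$.\qed

\begin{theorem}\label{thm:one}
Let $(E_1,E_2)$ be a $TP$-net with ranks $1$ and $q\geq3$ on an Einstein
manifold. Then every point of an open dense subset has a neighborhood of
one of the following types. In $(i)$ and $(ii)$ the net is the product
net of $I\times M_2$.
\begin{itemize}
\item[$(i)$] $g=\rho^2ds^2+g_2$, where each $\rho(s,\cdot)$ is a positive
solution on $(M_2,g_2)$ of the static equations
$\hess\rho=\rho(\Ric_2-\lambda g_2)$ and $\Delta\rho=-\lambda\rho$.
\item[$(ii)$] $g=u^{-2}(\kappa^{-2}u_s^2\,ds^2+g_2)$, where $u_s$ and
$\kappa=\kappa(s)$ have no zeros, and each metric $u(s,\cdot)^{-2}g_2$
is Einstein with scalar curvature $(q-1)(\lambda+q\kappa^2)$.
\item[$(iii)$] $g$ is an Einstein metric conformal to a Riemannian
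product $\Sigma^2\times L^{n-2}$, and so is given by Theorem
$\ref{thm:local}$. The leaves of $E_2$ are the products of $L$ with the
leaves of a foliation of $\Sigma$ by geodesics.
\end{itemize}
Conversely, each of these is an Einstein metric with a $TP$-net.
\end{theorem}
\proof It is enough to find such a neighborhood inside any given open
set. Write $g=\rho^2ds^2+e^{2h}g_2$. The leaves of $E_2$ have unit normal
$T=\rho^{-1}\partial_s$, and $\nabla_UT=\kappa U$ with $\kappa=h_s/\rho$.
By (\ref{eq:r1}), the condition $\Ric(T,U)=0$ means that $\kappa$ depends
only on $s$. If $\kappa$ vanishes identically we can take $h=0$, and the
Einstein equations are those in $(i)$.

Assume then that $\kappa$ has no zeros. By the Gauss equation, each leaf
has constant scalar curvature $(q-1)(\lambda+q\kappa^2)$, so its
trace-free Ricci tensor $B'$ has zero divergence. By (\ref{eq:r2}) and
$h_s=\kappa\rho$, we have $\hess'h_s\equiv h_sB'$. On the other hand,
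differentiating the formula for the Ricci tensor of $e^{2h}g_2$ gives
\begin{equation}\label{eq:var}
\partial_sB'\equiv-(q-2)\hess'h_s.
\end{equation}
Setting $u=e^{-h}$, we conclude that $B'=(q-2)u^{q-2}B$ for a trace-free
tensor $B$ that does not depend on $s$. This relation is (\ref{eq:u}).
Also, $B$ has zero divergence for $g_2$, by the conformal covariance of
the divergence on trace-free symmetric tensors. Finally,
$$g=u^{-2}(\kappa^{-2}u_s^2\,ds^2+g_2).$$

If $B=0$ we obtain $(ii)$. Otherwise we work where $B\neq0$. Replacing
$g_2$ by $e^{2v}g_2$, for a function $v$ on $M_2$, multiplies the norm of
$B$ by $e^{-qv}$, so we can make that norm constant. By Lemma
\ref{le:family}, $u^2g$ is then the product of $g_L$ with the surface
metric $\kappa^{-2}u_s^2ds^2+dr^2$. The $r$-curves of this surface are
geodesics, which gives $(iii)$.

The converse is clear for $(i)$, and for $(iii)$ it follows from the
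conformal invariance of umbilicity. For $(ii)$, consider the
divergence-free tensor
$G=\Ric-\frac12\big({\rm scal}-(n-2)\lambda\big)g$. The Gauss equation
and (\ref{eq:r1}) give $G(T,\cdot)=0$. By (\ref{eq:var}) and
(\ref{eq:r2}), $G$ is a multiple $\psi g$ of the metric on $E_2$. Then
$0=\dv G(T)=-q\kappa\psi$. Hence $G=0$, that is, $\Ric=\lambda g$.\qed

\begin{remarks}{\em
$(i)$ In case $(i)$ of Theorem \ref{thm:one}, $s\mapsto\rho(s,\cdot)$ is
an arbitrary curve of positive solutions of a linear system, and the net
is a $CP$-net only if that curve lies on a ray. Taking for $g_2$ the
hyperbolic metric, we see that Theorem \ref{thm:main} fails in rank one.

\noindent$(ii)$ Foliations of four-dimensional space-times by umbilical
hypersurfaces have been studied in relativity as shear-free normal
flows; see \cite{ba}.}
\end{remarks}

\sect{5}{Compact Einstein manifolds}

We first treat rank one. The inequality $\lambda\geq0$ and the argument
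for $\lambda=0$ in the next proof are taken from \cite{mp2}. The new
point is that $\lambda>0$ is excluded without any assumption on the mean
curvature normals.

\begin{proposition}\label{prop:one}
Let $M^n$, $n\geq3$, be a compact Einstein manifold with a $TP$-net such
that $E_1$ has rank one. Then $\lambda=0$ and the net is parallel.
\end{proposition}
\proof After passing to a double covering if necessary, $E_1$ is spanned
by a unit vector field $T$. We have $\nabla_TT=H_1$ and
$\nabla_UT=\kappa U$, where $\kappa$ is constant along $E_2$ by
(\ref{eq:r1}). The identity
\begin{equation}\label{eq:bochner}
\Ric(Z,Z)=\dv\nabla_ZZ-Z(\dv Z)-\tr(\nabla Z\circ\nabla Z),
\end{equation}
applied to $Z=T$, gives $\lambda=\dv H_1-qT(\kappa)-q\kappa^2$. Since
$H_1(\kappa)=0$, it follows that
$$\dv\big(\Psi'(\kappa)H_1-q\Psi(\kappa)T\big)
=(\lambda+q\kappa^2)\Psi'(\kappa)-q^2\kappa\Psi(\kappa)$$
for every $\Psi\in C^\infty(\R)$. If $\lambda>0$, we can solve a
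nonsingular linear differential equation on $\R$ to make the right-hand
side equal to $1$. This contradicts the divergence theorem, so
$\lambda\leq0$. For $\Psi(\kappa)=\kappa$ the right-hand side is
$\lambda-q(q-1)\kappa^2$, and integration gives $\lambda=0$ and
$\kappa=0$.

Thus $E_2$ is totally geodesic and $\dv H_1=0$. The endomorphism
$\nabla H_1$ preserves $E_2$ and is symmetric on it, because $H_1$ is
locally a gradient on each leaf. Moreover,
$\<\nabla_TH_1,T\>=-|H_1|^2$. Therefore
$\tr(\nabla H_1\circ\nabla H_1)\geq|H_1|^4$. Integrating
(\ref{eq:bochner}) with $Z=H_1$ we get $H_1=0$.\qed

Once Theorem \ref{thm:main} and Proposition \ref{prop:one} are known,
one can invoke the results on closed connections in \cite{mo} and
\cite{bfm}, as is done in \cite{mp2}. We give a direct argument based on
Theorem \ref{thm:local}.

\begin{theorem}\label{thm:compact}
Let $M^n$, $n\geq3$, be a compact Einstein manifold with a $TP$-net
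$(E_1,E_2)$. Then, up to relabeling, the universal covering $\tilde M$ is
isometric to a warped product $M_1\times_wM_2$ whose product net is the
lift of $(E_1,E_2)$, and $w$ descends to $M$. In particular, the Weyl
connection of the net is the Levi-Civita connection of $w^{-2}g$.
If $\lambda\leq0$, then $w$ is constant. If $\lambda>0$, then $M_1$ and
$M_2$ are compact and have dimension at least two.
\end{theorem}
\proof By Proposition \ref{prop:one} and the de Rham theorem, we may
assume that $p,q\geq2$. We first exclude case $(ii)$ of Theorem
\ref{thm:local}. The form $\<H_1+H_2,\cdot\>$ is closed, so on $\tilde M$
it equals $d\log\phi$ for a positive function $\phi$. Deck
transformations multiply $\phi$ by constants, and $\phi^2g$ is locally a
Riemannian product. With this choice of $\phi=\phi_1+\phi_2$, the
functions $K_i$ and $\mu_i$ are defined on all of $\tilde M$, and
(\ref{eq:c}) holds with a single constant $c$. The functions
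$$\phi^2K_i,\qquad|d\phi_1|^2_{g_1}=|H_2|^2,\qquad
|d\phi_2|^2_{g_2}=|H_1|^2$$
descend to $M$.

Suppose that $c=0$, so that $K_1=-K_2$ is constant. Let $V_i$ be the
$g_i$-gradient of $\phi_i$ and set $F_i=|d\phi_i|^2_{g_i}$. Then
$$V_i(F_i)=2\mu_iF_i,\qquad V_i(\mu_i)=-K_iF_i.$$
At a point where $F_i$ attains its positive maximum, these equations give
$\mu_i=0$ and $K_i\geq0$. Hence $K_1=K_2=0$, so $\mu_1$ is constant and
therefore zero. Since $H_2=\phi V_1$, we get
$$\dv H_2=p\phi\mu_1-(n-1)F_1=-(n-1)|H_2|^2.$$
Integration over $M$ gives $H_2=0$, a contradiction.

Suppose that $c\neq0$. Then $c\phi^3=\phi^2(K_1+K_2)$ descends to $M$,
and so do $\phi$ and $K_1$. Thus $\phi^2g$ is complete, and by the de
Rham theorem it makes $\tilde M$ a product $M_1\times M_2$ of complete
surfaces. On $M_1$ the Gaussian curvature $K_1$ is not constant, its
Hessian is a multiple of the metric, and it attains a maximum and a
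minimum. A complete manifold carrying a nonconstant function with such a
Hessian and with two critical points is conformal to a sphere \cite{ta}.
The Kazdan--Warner identity states that $\int_{M_1}V(K_1)=0$ for every
conformal vector field $V$ (see \cite{be}). For $V=\nabla K_1$ it shows
that $K_1$ is constant, again a contradiction.

So case $(i)$ holds. By the global theorem of Hiepko \cite{hi}, a
complete simply connected manifold with such a net is a warped product
$M_1\times_wM_2$. Equation (\ref{eq:w}) holds on $\tilde M$, and its
left-hand side is $-\dv H_2$. Hence $\mu w^{-2}$ descends to $M$, where
its mean value is $\lambda$. If $\lambda\neq0$, it follows that $\mu$ has
the sign of $\lambda$ and that $w$ descends to $M$.

If $\lambda>0$, then $\tilde M$ is compact by Myers' theorem. If
$\lambda<0$, we evaluate (\ref{eq:w}) at the extrema of $w$, as in
\cite{kk}, and obtain $\mu/w_{\max}^2\leq\lambda\leq\mu/w_{\min}^2$.
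Since $\mu<0$, the function $w$ is constant. If $\lambda=0$, then
$\mu=0$, and $H_2$ is dual to a harmonic one-form on a compact Ricci-flat
manifold. By Bochner's theorem it is parallel. As
$\<\nabla_UH_2,U\>=-|H_2|^2|U|^2$, it vanishes.\qed

\begin{corollary}\label{cor:hol}
On a compact Einstein manifold of dimension $n\geq5$, every Weyl
connection that is not closed has restricted holonomy group
$\R_+\times SO(n)$.
\end{corollary}
\proof By the classification in \cite{ms}, a non-closed Weyl connection
in dimension $n\geq5$ has restricted holonomy either equal to
$\R_+\times SO(n)$ or reducible (see \cite{bm}). In the second case
$\tilde M$ has a proper parallel subbundle. By Theorem \ref{thm:main},
every such subbundle has rank $1$ or $n-1$. So there is exactly one
parallel line bundle, because two of them would span a parallel subbundle
of rank two. This line bundle descends to $M$. By Proposition
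\ref{prop:one} the connection is then the Levi-Civita connection of $g$,
which is closed.\qed

We finish with the Einstein case of the problem on Codazzi tensors
considered in \cite[\S5]{to}.

\begin{corollary}\label{cor:codazzi}
A compact Einstein manifold $M^n$, $n\geq3$, carries a Codazzi tensor
with exactly two eigenvalues at each point if and only if $\tilde M$ is a
warped product $M_1\times_wM_2$, with factors of positive dimension,
whose product net and warping function descend to $M$.
\end{corollary}
\proof The eigenbundles of such a tensor form a $TP$-net
\cite[\S5]{to}, so Theorem \ref{thm:compact} applies. Conversely, by
(\ref{eq:con}), the orthogonal projection onto $E_2$ divided by $w$ is a
Codazzi tensor.\qed

\begin{remarks}{\em
$(i)$ Nonconstant warping functions do occur in Theorem
\ref{thm:compact} when $\lambda>0$. Examples are B\"ohm's Einstein
metrics on products of spheres \cite{bo}.

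\noindent$(ii)$ The theorem fails for $n=2$, since any line field on a
flat torus defines a $TP$-net. Compactness cannot be replaced by
completeness: the hyperbolic metric $(x_1+y_1)^{-2}(|dx|^2+|dy|^2)$ on a
half-space of $\R^p\times\R^q$ has a $TP$-net in which neither subbundle
is totally geodesic.}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{ar} ARONSZAJN, N.: A unique continuation theorem for solutions
of elliptic partial differential equations or inequalities of second
order. {\it J. Math. Pures Appl.\/} {\bf 36} (1957), 235--249.

\bibitem{ba} BARNES, A.: On shear free normal flows of a perfect fluid.
{\it Gen. Relativity Gravitation\/} {\bf 4} (1973), 105--129.

\bibitem{bfm} BELGUN, F.; FLAMENCOURT, B.; MOROIANU, A.: Weyl structures
with special holonomy on compact conformal manifolds. arXiv:2305.06637.

\bibitem{bm} BELGUN, F.; MOROIANU, A.: Weyl-parallel forms, conformal
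products and Einstein--Weyl manifolds. {\it Asian J. Math.\/} {\bf 15}
(2011), 499--520.

\bibitem{bo} B\"OHM, C.: Inhomogeneous Einstein metrics on
low-dimensional spheres and other low-dimensional spaces.
{\it Invent. Math.\/} {\bf 134} (1998), 145--176.

\bibitem{be} BOURGUIGNON, J.-P.; EZIN, J.-P.: Scalar curvature functions
in a conformal class of metrics and conformal transformations.
{\it Trans. Amer. Math. Soc.\/} {\bf 301} (1987), 723--736.

\bibitem{fgku} FERN\'ANDEZ-L\'OPEZ, M.; GARC\'IA-R\'IO, E.; KUPELI, D.;
\"UNAL, B.: A curvature condition for a twisted product to be a warped
product. {\it Manuscripta Math.\/} {\bf 106} (2001), 213--217.

\bibitem{hi} HIEPKO, S.: Eine innere Kennzeichnung der verzerrten
Produkte. {\it Math. Ann.\/} {\bf 241} (1979), 209--215.

\bibitem{ji} JIANG, X.: Conformal product structures on compact
manifolds with constant sectional curvature. arXiv:2605.19818.

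\bibitem{kk} KIM, D.-S.; KIM, Y. H.: Compact Einstein warped product
spaces with nonpositive scalar curvature. {\it Proc. Amer. Math. Soc.\/}
{\bf 131} (2003), 2573--2576.

\bibitem{kr} K\"UHNEL, W.; RADEMACHER, H.-B.: Conformally Einstein
product spaces. {\it Diff. Geom. Appl.\/} {\bf 49} (2016), 65--96.

\bibitem{le} LEE, J. W.: The Faraday form of conformal products: Weyl
curvature and four-dimensional Einstein rigidity. arXiv:2608.29318.

\bibitem{ms} MERKULOV, S.; SCHWACHH\"OFER, L.: Classification of
irreducible holonomies of torsion-free affine connections.
{\it Ann. of Math.\/} {\bf 150} (1999), 77--149.

\bibitem{mo} MOROIANU, A.: Conformally related Riemannian metrics with
non-generic holonomy. {\it J. Reine Angew. Math.\/} {\bf 755} (2019),
279--292.

\bibitem{mp1} MOROIANU, A.; PILCA, M.: Einstein metrics on conformal
products. {\it Ann. Global Anal. Geom.\/} {\bf 65} (2024).

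\bibitem{mp2} MOROIANU, A.; PILCA, M.: Conformal product structures on
compact Einstein manifolds. arXiv:2504.07886.

\bibitem{pr} PONGE, R.; RECKZIEGEL, H.: Twisted products in
pseudo-Riemannian geometry. {\it Geom. Dedicata\/} {\bf 48} (1993),
15--25.

\bibitem{ta} TASHIRO, Y.: Complete Riemannian manifolds and some vector
fields. {\it Trans. Amer. Math. Soc.\/} {\bf 117} (1965), 251--275.

\bibitem{to} TOJEIRO, R.: Conformal de Rham decomposition of Riemannian
manifolds. {\it Houston J. Math.\/} {\bf 32} (2006), 725--743.

\bibitem{wo} WONG, Y.-C.: Some Einstein spaces with conformally
separable fundamental tensors. {\it Trans. Amer. Math. Soc.\/} {\bf 53}
(1943), 157--194.

\end{thebibliography}
\end{document}
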